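\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\tw}[2]{{}^{#1}\!#2}
\newcommand{\cy}[1]{\langle #1\rangle}
\DeclareMathOperator{\ed}{ed}
\newcommand{\edd}[1]{\ed^{[#1]}}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\trdeg}{trdeg}
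\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\chr}{char}

\title[An order--exponent theorem for essential dimension]{The finite-degree profile of essential dimension: an order--exponent theorem and exact values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the finite extensions over which the generic torsor of a finite group $G$ needs at most $j$ parameters. Let $d_j$ be their least degree and $\delta_j$ the greatest common divisor of their degrees. We prove that $|H|$ divides $\exp(H)^j\delta_j$ for every subgroup $H$ of order invertible in the base field. This extends Shukla's rank--index theorem from abelian subgroups to arbitrary ones, and it determines $\delta_j(S_n)$ for all $n$ and $j$. For abelian groups of invertible order we compute every $\delta_j$, and also $d_1$, with no hypothesis on roots of unity. For abelian $p$-groups we compute every $d_j$ when $\zeta_p+\zeta_p^{-1}$ lies in the base field. The subgroup formula for $p$-groups fails, even over $\C$. Finally $d_1(S_6)=24$, and $\log(n!/d_1(S_n))$ has order of magnitude $\sqrt{n\log n}$.
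\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection*{The profile}
Let $k$ be a field, $G$ a finite group and $V\neq0$ a faithful representation of $G$ over $k$. Put $L=k(V)$ and $K=L^G$, and let $\tau$ be the generic $G$-torsor $L/K$. One can save parameters in the definition of $\tau$ by extending $K$, as Tschirnhaus and Klein did for the general polynomial. Call a finite extension $F/K$ a \emph{$j$-witness} if $\ed_k(\tau_F)\le j$, and put
\[
d_j(G,k)=\min\{[F:K]\},\qquad \delta_j(G,k)=\gcd\{[F:K]\},
\]
where $F$ runs over the $j$-witnesses. The $d_j$ are the \emph{jump degrees} of Shukla \cite{Sh}. They determine the \emph{finite-degree profile} $\edd d_k(\tau)=\min\{j:d_j\le d\}$. Clearly $\delta_j\mid d_j$.

Shukla proves three theorems about these numbers. The rank--index theorem \cite[Thm.~A]{Sh} says that if $A\le G$ is abelian of order invertible in $k$, then $d_j\ge\min\{[A:B]:\rk B\le j\}$. The other two, in characteristic $0$, bound $d_1(\Z/p)$ within a factor of $2$ and give $d_1(S_5)=4$. We improve all three.

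\subsection*{Results}
The first result removes commutativity from the rank--index theorem and replaces the inequality by a divisibility.

\begin{thmA}[Theorem~\ref{thm:exp}]
Let $H\le G$ be any subgroup with $\chr k\nmid|H|$, and let $e$ be its exponent. Then $|H|$ divides $e^j[F:K]$ for every $j$-witness $F$.
\end{thmA}

Applied to the torsion subgroups of an abelian $A$, this gives the rank--index theorem (Corollary~\ref{cor:rank}). The proof computes an Euler characteristic on the quotient of a witness variety.

For abelian groups the rank--index theorem is exact when $k$ contains enough roots of unity. The next result gives the exact answer when it does not.

\begin{thmB}[Theorem~\ref{thm:ab}]
Let $A=\Z/e_1\times\dots\times\Z/e_r$, where $1<e_1\le\dots\le e_r$ are powers of a prime $p\ne\chr k$. Put $N_i=[k(\mu_{e_i}):k(\mu_p)]$ and $R(f)=\sum_i\lceil N_i/f\rceil$. Then
\begin{equation}\label{eq:ab}
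\delta_j(A,k)=
\begin{cases}
\min\{p^a:R(p^a)\le j\}&\text{if } j\ge r,\\
N_r\,e_1\cdots e_{r-j}&\text{if } 1\le j\le r,\\
|A|&\text{if } j=0.
\end{cases}
\end{equation}
If $\zeta_p+\zeta_p^{-1}\in k$, which always holds for $p=2,3$, then $d_j=\delta_j$ for all $j$.
\end{thmB}

Since $\delta_j$ is the product of its values on Sylow subgroups, this computes $\delta_j$ for all abelian groups of invertible order. The optimal witnesses in Theorem~B come from subgroups and constant extensions. Shukla asks whether subgroups suffice for every $p$-group when $\zeta_p\in k$ \cite[Question~10.1]{Sh}. They do not: we give $p$-groups for which $\edd{p^2}_\C(\tau)=6$, while every subgroup of index at most $p^2$ has essential dimension at least $p$ (Proposition~\ref{prop:counter}).

For $\chr k\nmid s$, put $k\cy s=k(\zeta_s+\zeta_s^{-1})$ if $s$ is odd, and $k\cy s=k(\zeta_s)$ if $s$ is even.

\begin{thmC}[Theorem~\ref{thm:d1}]
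If $A$ is abelian of exponent $e$ and $\chr k\nmid e$, then
\[
d_1(A,k)=\min_{s\mid e}\ \frac{|A|}{s}\,[k\cy s:k].
\]
\end{thmC}

In particular $d_1(\Z/p,k)=[k(\zeta_p+\zeta_p^{-1}):k]$ in every characteristic other than $p$. This answers \cite[Question~8.6]{Sh}.

\begin{thmD}[Section~\ref{sec:Sn}]
Let $\chr k=0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $0\le j\le n$ we have $\delta_j(S_n,k)=\prod_{i=j+1}^n\lcm(1,2,\dots,\lfloor n/i\rfloor)$.
\item $d_1(S_6,k)=24$.
\item As $n\to\infty$,
\[
(1-o(1))\sqrt{n\log n}\ \le\ \log\frac{n!}{d_1(S_n,k)}\ \le\ (2+o(1))\sqrt{n\log n}.
\]
\end{enumerate}
\end{thmD}

The lower bound in (a) is Theorem~A, which is therefore optimal for all symmetric groups and all $j$. Part (c) answers the questions on growth in \cite[Question~10.3(a)]{Sh}. By comparison, the rank--index bound for $S_n$ is at most exponential in $n$. Table~\ref{tab} lists some values.

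\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lllll@{}}
\toprule
$G$&$k$&obtained in \cite{Sh}&obtained here&reference\\
\midrule
$\Z/p^n$&$\Q(\zeta_p)$&$\edd{p^a}\le p^{n-1-a}$ for $a<n$&equality&Thm.~B\\
$(\Z/p^2)^2$&$\Q(\zeta_p)$&$d_1\ge p^2$&$d_2=p$, $d_1=p^3$&Thm.~B\\
$\Z/7$&$\Q(\sqrt{-7})$&$d_1\in\{2,3\}$&$d_1=3$&Thm.~C\\
$(\Z/5)^2$&$\Q$&$d_1\in\{5,10\}$&$d_1=10$&Thm.~C\\
$S_6$&$\chr k=0$&$6\mid d_1$, $d_1\le120$&$\delta_1=12$, $d_1=24$&Thm.~D\\
\bottomrule
\end{tabular}
\medskip
\caption{Some values of the profile.}\label{tab}
\end{table}

\subsection*{Relation to earlier work}
Essential dimension relative to extensions of bounded degree is due to Farb--Kisin--Wolfson \cite{FKW} and Farb--Wolfson \cite{FW}. The latter obtain lower bounds for one parameter from gonality. We use the formalism of \cite{Sh}; its sequel \cite{Sh2} concerns cyclic $p$-groups in characteristic $p$.

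For $F=K$, Theorem~A says that $|G|$ divides $\exp(G)^{\ed_k(G)}$ when $\chr k\nmid|G|$. The analogue for the dimension of a faithful representation is a theorem of Herzog and Praeger \cite{HP}. Euler characteristics and Chern numbers have been used to restrict actions of $p$-groups by Koll\'ar--Zhuang \cite{KZ} and Haution \cite{Ha}.

Theorem~B uses the theorem of Karpenko--Merkurjev \cite{KM}. Lemma~\ref{lem:conf} is Haution's configuration-space argument \cite{Ha}, and it already gives the cyclic case of Theorem~B. The valuation argument in Proposition~\ref{prop:val} develops that of \cite[\S7]{Sh}. Proposition~\ref{prop:curve} is a linearised form of the Abel--Jacobi lemma \cite[Lemma~6.3]{Sh}. Proposition~\ref{prop:diam} is in the spirit of the gonality bound of Li--Yau \cite{LY}, but rests on the width inequality of \cite{LLNR}.

\subsection*{Roadmap}
Section~\ref{sec:conv} collects standard reductions. Sections~\ref{sec:exp}--\ref{sec:Sn} prove Theorems~A--D in order. Section~\ref{sec:open} states what we have not been able to prove.

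\section{Conventions and background}\label{sec:conv}

Every statement below holds for each choice of $V$. We write $m_p$ for the $p$-part of an integer $m$, and $\tw\tau Z$ for the twist of a quasi-projective $G$-variety $Z$. Varieties may be reducible. We use three facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item If $G$ acts freely on $Z$ and $\tw\tau Z$ has a point over a field $M\supseteq K$, then $\ed_k(\tau_M)\le\dim Z$ \cite[Lemma~2.2]{Sh}.
\item If $F/K$ is finite and $K'/K$ is any extension, then $[F:K]=\sum_i m_i[F_i:K']$, where the $F_i$ are the residue fields of $F\otimes_KK'$ and $m_i\ge1$. In particular, for each prime $p$, some $F_i$ has $[F_i:K']_p\le[F:K]_p$.
\item Let $H\le G$ and let $k'/k$ be algebraic. Over $L^Hk'$, the torsor $\tau$ is induced from a generic $H$-torsor over $k'$. Neither induction nor replacing $k$ by $k'$ changes essential dimension \cite[Lemmas~3.6, 5.6 and (B2)]{Sh}.
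\end{enumerate}
By (F2) and (F3),
\begin{equation}\label{eq:res}
\begin{gathered}
\delta_j(H,k')\ \mid\ \delta_j(G,k)\ \mid\ [G:H][k':k]\,\delta_j(H,k'),\\
d_j(H,k')\le d_j(G,k)\le[G:H][k':k]\,d_j(H,k'),
\end{gathered}
\end{equation}
where the right-hand relations require $k'/k$ to be finite. Also $\delta_j(G,k)$ divides $|G|$, because $L$ is a $0$-witness. Hence $\delta_j(G,k)=\prod_p\delta_j(G_p,k)$, where $G_p$ is a Sylow $p$-subgroup.

\begin{lemma}[witnesses give correspondences]\label{lem:corr}
Let $F$ be a $j$-witness and $P=\PP(V\oplus k)$. There are a normal projective generically free $G$-variety $X$ of pure dimension $z\le j$ and a reduced $G$-stable closed subscheme $\Gamma\subseteq X\times P$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ is transitive on the components of $X$, and on those of $\Gamma$;
\item $\Gamma\to X$ is dominant;
\item $\Gamma\to P$ is dominant and generically finite, of degree dividing $[F:K]$.
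\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\tau_F$ descends to a Galois algebra $Q$ over $E\subseteq F$, with $z=\trdeg_kE\le j$. Let $X$ be the normalisation in $Q$ of a projective model of $E$. Let $\Gamma$ be the closure of the image of $\Spec(L\otimes_KF)\to X\times P$. Its total ring of fractions is the $G$-stable subalgebra of $L\otimes_KF$ generated by $L$ and $Q$. By Galois descent this is $L\otimes_KF_1$ for a field $K\subseteq F_1\subseteq F$. The assertions follow, with degree $[F_1:K]$.
\end{proof}

\begin{lemma}[linear sections]\label{lem:sec}
Let $Z$ be a projective generically free $G$-scheme of pure dimension $j$. Let $W$ be a representation, $\phi\colon Z\to\PP(W)$ a finite equivariant morphism, and $D$ the degree of $\phi^*\cO(1)$. Then $\delta_j\mid D$ and $d_j\le D$.
\end{lemma}
\begin{proof}
By Hilbert~90, $\tw\tau\PP(W)$ is a projective space over the infinite field $K$. A general linear subspace of codimension $j$ cuts on $\tw\tau Z$ an effective zero-cycle of degree $D$ supported in the free locus. Apply (F1).
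\end{proof}

\begin{lemma}[cyclic groups]\label{lem:cyc}
If $\chr k\nmid s$, then $\ed_k(\Z/s)\le[k\cy s:k]$.
\end{lemma}
\begin{proof}
This is well known. For even $s$, use the faithful representation $k(\zeta_s)$. For odd $s>1$, the companion matrix of $x^2-(\zeta_s+\zeta_s^{-1})x+1$ defines a representation $W$ over $k\cy s$ with faithful action on $\PP(W)$. Viewed as a $k$-representation, $W$ compresses to the Weil restriction of $\PP(W)$, which has dimension $[k\cy s:k]$.
\end{proof}

\section{Riemann--Roch lower bounds: the order--exponent theorem}\label{sec:exp}

We use the Riemann--Roch theorem for possibly singular projective schemes \cite[Thm.~18.3]{Fu} in the following form. For a reduced equidimensional closed subscheme $Z\subseteq X$ there is a rational cycle class $t_Z=[Z]+(\text{terms of lower dimension})$ such that
\begin{equation}\label{eq:RR}
\chi(Z,\alpha|_Z)=\int\ch(\alpha)\cap t_Z
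\end{equation}
for every virtual vector bundle $\alpha$ on $X$.

\subsection{The theorem}

\begin{theorem}[order--exponent bound]\label{thm:exp}
Let $H\le G$ have exponent $e$, with $\chr k\nmid|H|$. Then $|H|$ divides $e^j\delta_j(G,k)$.
\end{theorem}
\begin{proof}
By \eqref{eq:res} we may assume that $G=H$ and that $k$ is algebraically closed. Given a $j$-witness, take $X$, $\Gamma$, $z$ as in Lemma~\ref{lem:corr}. Let $d$ be the degree of $\Gamma\to P$, and let $n=\dim P$. It suffices to show that $|G|$ divides $e^zd$.

\emph{Step 1: a combination of line bundles.} The fibres of $f\colon\Gamma\to X$ define an equivariant rational map from $X$ to the Hilbert scheme of $P$. Replace $X$ by the closure of its graph, and $\Gamma$ by the pull-back of the universal family. Then $f$ is flat, of relative dimension $n-z$. By flatness every component of $\Gamma$ dominates a component of $X$, so $\Gamma\to P$ still has degree $d$. The same holds after any further equivariant birational modification of $X$.

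Write $\cO_\Gamma(t)$ for the pull-back of $\cO_P(t)$. Choose $m$ so large that, for $0\le i\le n$, the sheaf $\cO_\Gamma(m-i)$ has no higher direct images and $\mathcal E_i=f_*\cO_\Gamma(m-i)$ is a $G$-vector bundle whose formation commutes with base change. The action on $X$ is generically free, so by Galois descent each $\mathcal E_i$ has an invariant rational frame. This gives an equivariant rational section of its flag bundle. Replacing $X$ by the closure of the graph of these sections, we may assume that each $\mathcal E_i$ is filtered with $G$-linearised line bundles as quotients. Thus
\[
\alpha:=\sum_{i=0}^n(-1)^i\binom ni[\mathcal E_i]=\sum_a c_a[\cL_a],
\]
with $c_a\in\Z$ and with $G$-linearised line bundles $\cL_a$.

\emph{Step 2: $\alpha$ behaves like $d$ points.} For closed $Z\subseteq X$, the number $\chi(Z,\alpha|_Z)$ is the $n$-th finite difference of the polynomial $t\mapsto\chi(f^{-1}Z,\cO_\Gamma(t))$. This polynomial has degree at most $n-z+\dim Z$. So $\chi(Z,\alpha|_Z)=0$ if $\dim Z<z$, while $\chi(X,\alpha)$ is the degree $d$ of $\cO_\Gamma(1)$. By \eqref{eq:RR} and induction on $\dim Z$,
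\begin{equation}\label{eq:num}
\int\ch_i(\alpha)\cap[Z]=0\quad(\dim Z=i<z),\qquad \int\ch_z(\alpha)\cap[X]=d.
\end{equation}

\emph{Step 3: descent.} Let $\pi\colon X\to Y=X/G$ be the quotient. The stabiliser of any closed point acts trivially on the fibre of $\cL_a^{\otimes e}$. So $\cL_a^{\otimes e}$ has an invariant generator over each orbit. Lifting it to an invariant affine neighbourhood and averaging, we get an invariant generator near that orbit. Hence $\cL_a^{\otimes e}=\pi^*\mathcal M_a$ for a line bundle $\mathcal M_a$ on $Y$.

Put $\beta=\sum_ac_a[\mathcal M_a]$. Then $\pi^*\ch_i(\beta)=e^i\ch_i(\alpha)$. Every subvariety of $Y$ is the image of a subvariety of $X$ of the same dimension, and $\pi_*[X]=|G|\,[Y]$. By \eqref{eq:num} and the projection formula, $\ch_i(\beta)$ has degree $0$ on all $i$-cycles for $i<z$, and $\ch_z(\beta)$ has degree $e^zd/|G|$ on $[Y]$. Now \eqref{eq:RR} on $Y$ gives
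\[
\frac{e^zd}{|G|}=\chi(Y,\beta)\in\Z.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:rank}
Let $A\le G$ be abelian with $\chr k\nmid|A|$. Then $\min\{[A:B]:\rk B\le j\}$ divides the separable degree of every $j$-witness.
\end{corollary}
\begin{proof}
Let $e_1\mid\dots\mid e_r$ be the invariant factors of $A$; we may assume $j<r$. The minimum is $e_1\cdots e_{r-j}$. The subgroup $H=A[e_{r-j}]$ has exponent $e_{r-j}$ and order $e_1\cdots e_{r-j}\cdot e_{r-j}^{\,j}$. Apply Theorem~\ref{thm:exp}, and note that the inseparable degree is prime to $|A|$.
\end{proof}

\subsection{Failure of the subgroup formula}
Let $\rdim_k(H)$ be the least dimension of a faithful representation of $H$. For a $p$-group and $\zeta_p\in k$, it equals $\ed_k(H)$ \cite[Thm.~4.1]{KM}. The subgroup formula of \cite[Question~10.1]{Sh} would give $\edd d_k(\tau)=\min\{\rdim_k(H):[G:H]\le d\}$. In the following example Theorem~\ref{thm:exp} is exact, and the formula is wrong by an arbitrarily large factor.

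\begin{proposition}\label{prop:counter}
Let $p\equiv3\pmod4$ be a prime, $p\ge7$. There is a group $G$ of order $p^8$ and exponent $p$ such that $\edd{p^2}_\C(\tau)=6$, while $\rdim_\C(H)\ge p$ for every subgroup $H$ of index at most $p^2$.
\end{proposition}
\begin{proof}
Let $J$ be the elliptic curve $\C/\Z[i]$, so that $J[p]\cong\F_p[i]=\F_{p^2}$, and let $\mathcal N=\cO_J(p\cdot0)$. The Heisenberg group $\mathcal H$ of order $p^3$ and exponent $p$ acts on $\mathcal N$, covering the translations by $J[p]$ \cite[\S23]{Mu}. Its commutator pairing is a non-degenerate alternating form on $J[p]$, so it vanishes at $(x,x')$ iff $x\bar x'=\bar xx'$. Let $\lambda_1,\dots,\lambda_4\colon J^2\to J$ send $(x,y)$ to $x$, $y$, $x+y$, $x+iy$. Put
\[
G=\{(u,h_1,\dots,h_4)\in J[p]^2\times\mathcal H^4:\ h_a\text{ lies over }\lambda_a(u)\text{ for all }a\}.
\]
This group has order $p^8$ and exponent $p$. Theorem~\ref{thm:exp} gives $\edd{p^2}_\C(\tau)\ge6$.

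Let $Z\to J^2$ be the $\Gm^4$-torsor defined by the four bundles $\lambda_a^*\mathcal N$. Then $G$ acts freely on $Z$, and $\dim Z=6$. Each factor $J$ is embedded equivariantly by $\mathcal N$ in the projective space of a representation of $G$. So its twist is a curve of degree $p$ in $\PP^{p-1}_K$, and has a point of degree at most $p$. Therefore $\tw\tau(J^2)$ has a point of degree at most $p^2$. It lifts to $\tw\tau Z$ by Hilbert~90, and (F1) gives $\edd{p^2}_\C(\tau)\le6$.

Suppose two elements of $G$ commute, with images $u=(x,y)$ and $u'=(x',y')$. The conditions from $\lambda_1$ and $\lambda_2$ are $x\bar x'=x'\bar x$ and $y\bar y'=y'\bar y$. With $s=x\bar y'-x'\bar y$, those from $\lambda_3$ and $\lambda_4$ then read $s-\bar s=0$ and $s+\bar s=0$. So $s=0$, and the $2\times2$ matrices $u\,\bar u'^{\,t}$ and $u'\,\bar u^{\,t}$ are equal. If $u\ne0$, this forces $u'=cu$ with $c=\bar c$. Hence abelian subgroups of $G$ have order at most $p^5$. A subgroup of index at most $p^2$ is thus a non-abelian $p$-group, and has no faithful representation of dimension less than $p$.
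\end{proof}

\section{Abelian \texorpdfstring{$p$}{p}-groups}\label{sec:ab}

In this section $A$, $e_i$, $N_i$ and $R$ are as in Theorem~B, and $N=N_r$. We write $A$ additively and identify $A$-torsors over a field $M$ with continuous homomorphisms from its absolute Galois group to $A$. Two torsors are \emph{congruent modulo} a subgroup $B$ if their difference takes values in $B$.

\begin{theorem}\label{thm:ab}
Formula \eqref{eq:ab} holds over every field of characteristic different from $p$. If $\zeta_p+\zeta_p^{-1}\in k$, then $d_j=\delta_j$ for all $j$.
\end{theorem}

\subsection{The upper bound}
Suppose $\zeta_p+\zeta_p^{-1}\in k$. The fields $k\cy{p^a}$ form a tower starting at $k$, with steps of degree $1$ or $p$, and $[k\cy{e_i}:k]=N_i$. For a power $f\le N$ of $p$, let $k'$ be the member of degree $f$. Then $[k'\cy{e_i}:k']=\lceil N_i/f\rceil$, so $\ed_{k'}(A)\le R(f)$ by Lemma~\ref{lem:cyc}. Thus $Kk'$ is an $R(f)$-witness of degree $f$. Next take $f=N$, and let $B$ be the product of the last $j$ factors of $A$. Then $L^Bk'$ is a $j$-witness of degree $Ne_1\cdots e_{r-j}$.

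So there is a $j$-witness whose degree is the right side of \eqref{eq:ab}. For arbitrary $k$, \eqref{eq:res} shows that $\delta_j(A,k)=\delta_j(A,k(\mu_p))$, since both are powers of $p$.

It remains to show that the right side of \eqref{eq:ab} divides the degree of every $j$-witness. By \eqref{eq:res} \emph{we may assume, for the rest of this section, that $k$ is perfect and contains $\mu_p$}.

\subsection{Preliminaries}

\begin{lemma}[after Haution]\label{lem:conf}
If $F$ is a $z$-witness and $z\ge1$, then $\sum_iN_i\le z\,[F:K]_p$.
\end{lemma}
\begin{proof}
We may assume that $F/K$ is separable \cite[Lemma~3.5]{Sh}. Spread out a descent of $\tau_F$ and multiply by an affine space. This gives a smooth affine variety $Z$ of pure dimension $z$, with free $A$-action, such that $\tw\tau Z(F)\ne\emptyset$. Let $M$ be a $p$-closure of $K$. By (F2), $(\tw\tau Z)_M$ has a separable closed point of some degree $f\le[F:K]_p$.

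Let $U$ be the smooth variety of $f$-element subsets of $Z$. The closed point is an $M$-point of $\tw\tau U$. The subsets whose elements lie in distinct orbits form a dense open subset of $U$, because $z\ge1$, and $A$ acts freely on it. The field $M$ is large \cite[\S7]{RS}: rational points are dense on any smooth connected $M$-variety that has one. So $\tw\tau U$ has an $M$-point in the free locus, and $\ed_k(\tau_M)\le fz$.

Finally $\ed_k(\tau_M)$ is the essential $p$-dimension of $A$ \cite[Lemma~5.1, Prop.~5.3]{Sh}. This equals $\sum_iN_i$ by \cite[Thm.~4.1, Cor.~5.2]{KM}.
\end{proof}

All valuations below are trivial on $k$. For a henselian field we identify torsors over the residue field with unramified torsors. See \cite[Ch.~5]{EP} for the ramification theory used.

\begin{lemma}[tame structure]\label{lem:tame}
Let $M$ be a henselian field with residue field $\kappa$ and value group isomorphic to $\Z^\rho$. Let $\sigma\in H^1(M,A)$, and let $I\le A$ be the image of inertia. Then $\rk I\le\rho$, the field $\kappa$ contains $\mu_{\exp I}$, and $\sigma$ is congruent modulo $I$ to some $\bar\sigma\in H^1(\kappa,A)$.
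\end{lemma}
\begin{proof}
The maximal pro-$p$ quotient of inertia is $\Z_p(1)^\rho$, and $I$ is a quotient of it on which the Galois group of $\kappa$ acts trivially. This gives the first two assertions. Adjoin compatible $p$-power roots of $\rho$ elements whose values form a basis. The resulting field $M'$ has residue field $\kappa$, and $\sigma_{M'}$ is unramified; let $\bar\sigma$ be its residue. The Galois group of $M$ is generated by inertia and the Galois group of $M'$, so $\sigma-\bar\sigma$ takes values in $I$.
\end{proof}

Call a finite extension $F/K$ a \emph{$z$-witness modulo $A_0\le A$} if there are a field $k\subseteq E\subseteq F$ with $\trdeg_kE\le z$ and $\sigma\in H^1(E,A)$ such that $\tau_F\equiv\sigma_F$ modulo $A_0$.

\begin{proposition}\label{prop:val}
Let $C,A_0\le A$ be subgroups such that $k$ contains $\mu_{\exp C}$ and $\mu_{\exp A_0}$. Let $F$ be a $z$-witness modulo $A_0$. Then there are a subgroup $B\le C$, a power $f$ of $p$, and integers $\rho,w\ge0$ with $\rho+w\le z$, such that
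\[
\textup{(a)}\ \ f\,[C:B]\le[F:K]_p,\qquad
\textup{(b)}\ \ \rk\bigl(B/(B\cap A_0)\bigr)\le\rho,\qquad
\textup{(c)}\ \ R(f)\le r+w.
\]
In particular $N\le f(w+1)$.
\end{proposition}
\begin{proof}
\emph{Step 1: a ramified torsor.} Write $C\cong\prod_{i=1}^s\mu_{c_i}$, and let $\eta\in H^1(k(t),C)$ be the Kummer class of $s$ variables $t=(t_1,\dots,t_s)$. The group $C$ lies in the split torus $T$ acting by scalars on the $C$-isotypic components of $V$, and $T$ commutes with $A$. By Hilbert~90 there is a point $x$ of $T$ over the separable closure of $k(t)$ with $\gamma x=\eta(\gamma)x$ for all Galois automorphisms $\gamma$. The generic point $v\in V(L)$ satisfies $\gamma v=\tau(\gamma)v$. So $xv$ is again generic over $k$, and it transforms by $\tau+\eta$. Its image in $V/A$ defines a $k$-embedding
\[
\iota\colon K\to K(t)\subseteq\hat K:=K((t_1))\cdots((t_s)),\qquad \iota^*\tau=\tau+\eta.
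\]
Apply (F2) to $\iota$. We get a finite extension $M/\hat K$ with $[M:\hat K]_p\le[F:K]_p$, and a $k$-embedding $E\subseteq M$, such that $\tau+\eta\equiv\sigma$ modulo $A_0$ over $M$.

\emph{Step 2: inertia.} Let $\kappa\supseteq K$ be the residue field of $M$, and put $f=[\kappa:K]_p$. Let $B$ be the image under $\eta$ of the inertia group of $M$. The inertia group of $\hat K$ maps onto $C$, so $[C:B]$ divides the ramification index of $M/\hat K$. The product of that index and $[\kappa:K]$ divides $[M:\hat K]$. This gives (a).

The valuation induced on $E$ has value group isomorphic to $\Z^\rho$ for some $\rho$. Its residue field $\bar E\subseteq\kappa$ has some transcendence degree $w$ over $k$. Abhyankar's inequality gives $\rho+w\le z$. Apply Lemma~\ref{lem:tame} to $\sigma$ over the henselisation of $E$ in $M$, to get $I$ and $\bar\sigma$. Since $\tau$ is unramified, $B\subseteq I+A_0$. This gives (b).

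\emph{Step 3: the residue field.} Put $J=C+I+A_0$. Then $\tau_\kappa\equiv\bar\sigma_\kappa$ modulo $J$, and $\kappa$ contains $\mu_{\exp J}$. Let $S=\{i:N_i>f\}$. If $S$ is empty, (c) is clear. Otherwise let $A_S=\prod_{i\in S}\Z/e_i$, with projection $\pi\colon A\to A_S$. The torsor $\pi(\tau-\bar\sigma)$ over $\kappa$ takes values in $\pi J$, which has rank at most $|S|$. By Kummer theory it needs at most $|S|$ parameters. Hence $\ed_k(\pi\tau_\kappa)\le w+|S|$.

Over $L^{A_S}$ the torsor $\pi\tau$ is a generic $A_S$-torsor. By (F2) and Lemma~\ref{lem:conf}, $\sum_{i\in S}N_i\le f(w+|S|)$. Thus $R(f)-r=\sum_{i\in S}(N_i/f-1)\le w$.
\end{proof}

The next lemma moves a witness to the boundary of its parameter space, where inertia supplies roots of unity.

\begin{lemma}\label{lem:move}
Let $F$ be a $j$-witness, $j\ge1$. Then $[F:K]$ is an integer combination of degrees $[F':K]$, where each $F'$ is a $(j-1)$-witness modulo some cyclic group $A_0$ and contains $\mu_{|A_0|}$.
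\end{lemma}
\begin{proof}
Let $\tau_F=\sigma_F$ with $\sigma\in H^1(E,A)$. We may assume $\trdeg_kE=j$, since otherwise $F'=F$ and $A_0=0$ will do. Let $W=\tw\sigma V$. It is an $E$-vector space of dimension $n=\dim V$, with a finite morphism $q\colon W\to(V/A)_E$. A point of $W(M)$ lying over the generic point of $V/A$ gives an embedding $K\to M$ that pulls $\tau$ back to $\sigma_M$, and conversely. Let $y\in W(F)$ be a point giving $K\subseteq F$. Its closure $\Gamma\subseteq W$ has dimension at most $\trdeg_EF=n-j<n$. As $E$ is infinite, we can choose a non-zero $v\in W(E)$ whose direction is not a point at infinity of $\Gamma$.

The point $y+tv\in W(F(t))$ specialises to $y$ at $t=0$. So it defines an embedding $\iota\colon K\to F(t)$ with $\iota^*\tau=\sigma_{F(t)}$. Through $\iota$, regard $F(t)$ as a function field of one variable over $K$. Summing over its places,
\begin{equation}\label{eq:deg0}
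\sum_\nu\ord_\nu(t)\,[\kappa(\nu):K]=0.
\end{equation}
One of these places is the $t$-adic valuation $\nu_0$, which contributes $[F:K]$.

We claim that every other $\nu$ with $\ord_\nu(t)\ne0$ is non-trivial on $E$. Suppose $\nu$ is trivial on $E$. Since $q$ is finite and $\nu$ is trivial on $\iota K$, the vector $y+tv$ is integral at $\nu$. If $\ord_\nu(t)<0$, then $y/t$ reduces to $-v$, contrary to the choice of $v$. If $\ord_\nu(t)>0$, then $y$ and $y+tv$ have the same reduction, which lies over the generic point of $V/A$. Then $\nu$ is trivial on the original subfield $K\subseteq F$, hence on $F$, and so $\nu=\nu_0$. This proves the claim.

Such a $\nu$ therefore induces a discrete valuation on $E$, whose residue field $\bar E$ has transcendence degree at most $j-1$. Lemma~\ref{lem:tame}, over the henselisation of $E$, gives a cyclic group $A_0=I$ with $\mu_{|A_0|}\subseteq\bar E$, and a torsor $\bar\sigma$ over $\bar E$. Since $\iota^*\tau=\sigma_{F(t)}$, we have $\tau\equiv\bar\sigma$ modulo $A_0$ over $F'=\kappa(\nu)$. The lemma follows from \eqref{eq:deg0}.
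\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
Let $F$ be a $j$-witness. The case $j=0$ is Theorem~\ref{thm:exp}.

\emph{Case $j\ge r$.} Put $D=[F:K]_p$. We must show that $R(D)\le j$. This is clear if $D\ge N$, so let $D<N$. Apply Proposition~\ref{prop:val} with $C=A[p]$ and $A_0=0$, and write $[C:B]=p^l$. Then $fp^l\le D$ and $r-l\le\rho$, so $R(f)\le r+w\le j+l$. Below $N$, each multiplication of the argument by $p$ lowers $R$ by at least $1$. Hence $R(D)\le R(fp^l)\le j$.

\emph{Case $1\le j\le r$.} Put $a=e_1\cdots e_{r-j}$, $b=e_{r-j+1}$ and $C=A[b]$, so that $|C|=ab^j$. By Lemma~\ref{lem:move} it suffices to prove $[F':K]_p\ge aN$ when $F'$ is a $(j-1)$-witness modulo a cyclic group $A_0$ of order $m$ and $\mu_m\subseteq F'$. Put
\[
b'=\max(b,m),\qquad k'=k(\mu_m),\qquad k''=k(\mu_{b'}).
\]
Then $Kk'\subseteq F'$ and $[k'':k']\le b'/m$. Use (F2) to pass from $Kk'$ to $Kk''$, and apply Proposition~\ref{prop:val} over $k''$. We get $B,f,\rho,w$ with $\rho+w\le j-1$ and
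\[
f\,[C:B]\le[F':Kk']_p,\qquad |B|\le\min(b,m)\,b^\rho,\qquad [k(\mu_{e_r}):k'']\le f(w+1).
\]
The middle inequality gives
\[
[C:B]\ \ge\ a\,b^w\frac{b}{\min(b,m)}\ =\ a\,b^w\frac{b'}m\ \ge\ a(w+1)[k'':k'].
\]
Therefore
\[
[F':K]_p\ \ge\ [k':k]\,f\,[C:B]\ \ge\ a\,[k'':k]\,f(w+1)\ \ge\ aN.\qedhere
\]
\end{proof}

\section{The first jump degree of an abelian group}\label{sec:d1}

By a \emph{linear $G$-curve} we mean a smooth projective generically free $G$-curve $C$, with $C/G$ connected, together with a finite equivariant morphism $\phi\colon C\to\PP(W)$, where $W$ is a representation. Its \emph{degree} is that of the linearised bundle $\cL=\phi^*\cO(1)$.

\begin{proposition}\label{prop:curve}
If $k$ is perfect and $\chr k\nmid|G|$, then $d_1(G,k)$ is the least degree of a linear $G$-curve.
\end{proposition}
\begin{proof}
One inequality is Lemma~\ref{lem:sec}. Conversely, let $F$ be a $1$-witness, and take $X$, $\Gamma$ as in Lemma~\ref{lem:corr}. If $\dim X=0$, then $F$ is a $0$-witness, so $[F:K]\ge|G|$ by Theorem~\ref{thm:exp}. In this case use $G\times\PP^1\to\PP^1$, which has degree $|G|$.

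Otherwise $C=X$ is a smooth curve, and $\Gamma\subset C\times P$ is a divisor flat over $C$. Its fibres are hypersurfaces of some degree $m$. They define an equivariant morphism $\phi\colon C\to\PP(W)$ with $W=H^0(P,\cO(m))$. The forms vanishing at a general point $v\in P$ make up a hyperplane, whose pull-back to $C$ is the fibre $\Gamma_v$. So $\deg\cL=\deg(\Gamma\to P)\le[F:K]$. The degree is positive on every component by transitivity, so $\phi$ is finite.
\end{proof}

\begin{theorem}\label{thm:d1}
Let $A$ be abelian of exponent $e$, with $\chr k\nmid e$. Then $d_1(A,k)$ is the minimum of $(|A|/s)\,[k\cy s:k]$ over the divisors $s$ of $e$.
\end{theorem}
\begin{proof}
For the upper bound, apply \eqref{eq:res} and Lemma~\ref{lem:cyc} to a cyclic subgroup of order $s$ and the field $k\cy s$.

For the lower bound we may assume that $k$ is perfect. Let $(C,\phi)$ be a linear $A$-curve, and let $k'$ be the field of constants of $C/A$. Replacing $k$ by $k'$ divides $\deg\cL$ by $[k':k]$, and $[k':k][k'\cy s:k']\ge[k\cy s:k]$. So we may assume that $A$ is transitive on the geometric components of $C$.

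Let $C_0$ be one of them, and $B$ its stabiliser. The representation $H^0(C_{\bar k},\cL)$ is defined over $k$, and its restriction to $B$ is a multiple of $H^0(C_0,\cL)$. Hence the set of characters of $B$ occurring in $H^0(C_0,\cL)$ is Galois-stable.

Suppose $m\ge2$ independent eigensections map $C_0$ onto a curve of degree $\delta$ in $\PP^{m-1}$, and $B$ acts on $\PP^{m-1}$ through a quotient of order $s'$. The map is invariant under a subgroup of order $|B|/s'$, so
\begin{equation}\label{eq:degL}
\deg\cL=[A:B]\deg\cL|_{C_0}\ \ge\ |A|\,\delta/s'.
\end{equation}

If all occurring characters are defined over $k$, take any two independent eigensections. Let $s$ be the order of the ratio of their characters. Then $\mu_s\subset k$ and $\deg\cL\ge|A|/s$, as required.

Otherwise some occurring character $\chi$, of order $s$, has $m=[k(\mu_s):k]\ge2$ conjugates $\chi^\theta$, where $\theta$ runs over a subgroup $\Theta\le(\Z/s)^\times$. Choose an eigensection for each. Then $\delta\ge m-1$, and $s'=s/w$, where $w$ is the greatest common divisor of $s$ and the numbers $\theta-1$. By \eqref{eq:degL} it suffices to show that $w\delta\ge[k\cy s:k]$. If $w\ge2$ or $\delta\ge m$, then $w\delta\ge m$ and we are done.

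In the remaining case $w=1$, so $s$ is odd, and the image is a rational normal curve with a faithful action of $\Z/s$. In a suitable coordinate $x$ on that curve, the sections span the same space as $x_0,x_0x,\dots,x_0x^{m-1}$, for some eigensection $x_0$. So $\Theta$ is an arithmetic progression in $\Z/s$ whose difference is a unit $b$. Then $J=b^{-1}\Theta$ consists of $m$ consecutive residues and is stable under multiplication by $\Theta$. As $|J\smallsetminus(J+1)|=1$, we get $|J\smallsetminus(J+\theta)|=1$ for all $\theta\in\Theta$. If $m\le s-2$, this forces $\Theta=\{\pm1\}$. If $m=s-1$, then $\Theta=(\Z/s)^\times$. In both cases $-1\in\Theta$, so $[k\cy s:k]=m/2\le m-1=\delta$.
\end{proof}

\section{Symmetric groups}\label{sec:Sn}

In this section $\chr k=0$, and $\sigma_1,\dots,\sigma_n$ are the elementary symmetric polynomials.

\subsection{The greatest common divisor}

\begin{proof}[Proof of Theorem~D(a)]
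The exponent of a prime $p$ in $\prod_{i>j}\lcm(1,\dots,\lfloor n/i\rfloor)$ is the number of pairs $(i,a)$ with $i>j$, $a\ge1$ and $ip^a\le n$. That number is
\[
u=\sum_{a\ge1}\max\bigl(0,\lfloor n/p^a\rfloor-j\bigr).
\]
We show that $\delta_j(S_n)_p=p^u$.

For the lower bound we may assume $u>0$. Let $a$ be the largest integer with $\lfloor n/p^a\rfloor>j$, and write $n=qp^a+s$ with $0\le s<p^a$. A Sylow $p$-subgroup $H$ of $(S_{p^a})^q\times S_s$ has exponent $p^a$. The exponent of $p$ in its order is $\sum_{b=1}^a\lfloor n/p^b\rfloor=u+aj$. By Theorem~\ref{thm:exp}, $p^u\mid\delta_j$.

For the upper bound, let $S\subseteq\{1,\dots,n\}$ consist of $j$ integers of largest $p$-adic valuation. Then $\prod_{i\notin S}i$ has $p$-part $p^u$. Choose $c_i\in k$, for $i\notin S$, so that the discriminant does not vanish identically on the affine subspace $\{\sigma_i=c_i\}$ of $\mathbb A^n/S_n$. The equations
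\[
\sigma_i(x_1,\dots,x_n)=c_ix_0^i\qquad(i\notin S)
\]
define a complete intersection $Z\subseteq\PP^n$ of dimension $j$ and degree $\prod_{i\notin S}i$. It has no component at infinity, because the $\sigma_i$ form a regular sequence. Its affine part is finite and flat over the chosen subspace, so $Z$ is generically free. By Lemma~\ref{lem:sec}, $\delta_j$ divides $\prod_{i\notin S}i$.
\end{proof}

\subsection{The sextic}

\begin{proof}[Proof of Theorem~D(b)]
The curve $\sigma_1=\dots=\sigma_4=0$ in $\PP^5$ has degree $24$. Its general points are the tuples of roots of $x^6+ax+b$ with $a,b$ general. A permutation that scales such a tuple by $\lambda$ has $\lambda^5=\lambda^6=1$, and so is trivial. Hence $d_1\le24$ by Lemma~\ref{lem:sec}. By part (a), $\delta_1=12$. It remains to exclude $d_1=12$, and we may assume that $k$ is algebraically closed.

Suppose $(C,\phi)$ is a linear $S_6$-curve of degree $12$. Let $C_0$ be a component, of genus $g$ and with stabiliser $H$. Then $D=\deg\cL|_{C_0}$ equals $|H|/60$, so $D\le12$. Let $\ell$ be the least common multiple of the orders of the point stabilisers. Since $\cL^{\otimes\ell}$ descends to $C_0/H$, the number $\ell D/|H|=\ell/60$ is an integer. Point stabilisers are cyclic, so they have order at most $6$. There are therefore three distinct branch points whose indices are divisible by $3$, $4$ and $5$ respectively. Riemann--Hurwitz gives
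\[
2g-2\ \ge\ |H|\Bigl(1-\frac13-\frac14-\frac15\Bigr)=13D.
\]

On the other hand $60$ divides $|H|$, so $H$ is isomorphic to $A_5$, $S_5$, $A_6$ or $S_6$. Its non-trivial normal subgroups have order greater than $D$, so $H$ acts faithfully on $\phi(C_0)$. The map $\phi|_{C_0}$ is birational onto its image, since otherwise the normalised image would induce a linear $S_6$-curve of degree less than $12$. Projecting to a plane, we get $2g-2\le D(D-3)\le9D$. This is a contradiction.
\end{proof}

\subsection{Large degree}
Let $\Delta(G)$ be the largest diameter of a connected Cayley graph of a subgroup of $G$. We use the following theorem \cite[\S1.2]{LLNR}. There is an absolute constant $c_0$ such that a compact metric space of two-dimensional Hausdorff measure at most $a$, where $a>0$, has a continuous map to a graph with fibres of diameter at most $c_0\sqrt a$.

\begin{proposition}\label{prop:diam}
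There is an absolute constant $c$ such that $|G|\le c\,\Delta(G)^2\,d_1(G,k)$ for every finite group $G\ne1$ and every field $k$ of characteristic $0$.
\end{proposition}
\begin{proof}
Write $\Delta=\Delta(G)$. Take a linear $G$-curve $(C,\phi)$ of degree $d=d_1$. It is defined over a finitely generated subfield of $k$, so we may base-change it to $\C$; connectedness of $C/G$ will not be used. Fix an invariant Hermitian form on $W$, and measure distance in $\PP(W)$ by the angle between lines. Then $C$ has area $\pi d$ for the pulled-back Fubini--Study metric. The compact metric space $Y=\phi(C)/G$ is a $1$-Lipschitz image of a fundamental domain in $C$, so it has measure at most $\pi d/|G|$.

Put $\varepsilon=2c_0\sqrt{\pi d/|G|}$. By the quoted theorem and compactness, $Y$ has an open cover by sets of diameter less than $\varepsilon$ with no triple intersections. Pull it back to $C$, pass to connected components and extract a finite subcover. This gives a cover of $C$ by connected open sets $\Omega$, again with no triple intersections.

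Fix $\Omega$ and $x\in\phi(\Omega)$. Every point of $\phi(\Omega)$ lies within $\varepsilon$ of the orbit $Gx$. Let $H$ be generated by the elements $g$ with $\dist(gx,x)\le2\varepsilon$. The $\varepsilon$-neighbourhoods of the sets $gHx$ are disjoint for distinct cosets $gH$. As $\Omega$ is connected, $\phi(\Omega)$ lies within $\varepsilon$ of $Hx$. Hence it lies in the ball of radius $(2\Delta+1)\varepsilon$ about $x$.

Suppose $(2\Delta+1)\varepsilon\le\pi/8$. Let $\xi_\Omega$ be a unit vector over the point $x$ chosen for $\Omega$. The linear form $s_\Omega=\langle\,\cdot\,,\xi_\Omega\rangle$ trivialises $\cL$ on $\Omega$. On a non-empty overlap $\Omega\cap\Omega'$, orthogonal decomposition along $\xi_\Omega$ gives
\[
\Bigl|\frac{s_{\Omega'}}{s_\Omega}-\langle\xi_\Omega,\xi_{\Omega'}\rangle\Bigr|
\ \le\ \tan\frac\pi8\,\sin\frac\pi4\ <\ \cos\frac\pi4\ \le\ |\langle\xi_\Omega,\xi_{\Omega'}\rangle|.
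\]
So every transition function has a continuous logarithm. There are no triple intersections, so these logarithms form a cocycle and $c_1(\cL)=0$. This contradicts $d>0$. Hence $(2\Delta+1)\varepsilon>\pi/8$, which gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~D(c)]
Babai and Seress \cite{BS} prove that every connected Cayley graph of every permutation group of degree $n$ has diameter at most $\exp((1+o(1))\sqrt{n\log n})$. With Proposition~\ref{prop:diam} this gives the right-hand inequality.

Let $g(n)=\lcm(l_1,\dots,l_m)$, with $\sum l_i=n$, be the largest order of an element of $S_n$. Then $\log g(n)\sim\sqrt{n\log n}$ by Landau's theorem \cite{La}. The \'etale algebra $\prod_ik(t^{1/l_i})$ defines an $S_n$-torsor over $k(t)$; let $C\to\PP^1$ be its smooth projective model. Geometrically, $C$ consists of $n!/g(n)$ copies of $\PP^1$, each mapping by $u\mapsto u^{g(n)}$. The reduced fibre over $\infty$ is an invariant divisor, defined over $k$, of degree $1$ on each copy. Its linear system makes $C$ a linear $S_n$-curve of degree $n!/g(n)$. So $d_1\le n!/g(n)$, which gives the left-hand inequality.
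\end{proof}

\section{Open problems}\label{sec:open}

\subsection*{Abelian groups}
When $\zeta_p+\zeta_p^{-1}\notin k$, we have determined every $\delta_j$, and also $d_0$ and $d_1$, but not the other $d_j$. A full answer would include the value of $\ed_\Q(\Z/p)$. The following case of \cite[Question~10.2]{Sh} remains open; Theorem~C settles $j=1$.

\begin{question}
Let $p$ be odd and $2\le j\le r$. Is $d_j((\Z/p)^r,k)=[k\cy p:k]\,p^{r-j}$?
\end{question}

\subsection*{Symmetric groups}
Theorem~D(c) leaves a factor of $2$ in the exponent. For $j\ge2$ our lower bound for $d_j(S_n)$ is only $\delta_j(S_n)$.

\begin{question}
Is $\log(n!/d_1(S_n))\sim\sqrt{n\log n}$? Does $|G|\le c_j\,\Delta(G)^{2j}\,d_j(G,\C)$ hold for all $G\neq1$, with $c_j$ depending only on $j$?
\end{question}

\end{document}
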